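\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Simultaneous Contests with Equal Sharing and Few Activities: A Complexity Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Simultaneous Contests with Few Activities}
\institute{}
\maketitle

\begin{abstract}
We consider simultaneous contests in which each player produces output along one activity of her choice, and each contest splits its prize equally among the players who reach its threshold. Elkind, Ghosh and Goldberg showed that finding a mixed Nash equilibrium of such a game is (PPAD$\cap$PLS)-complete and that finding a pure one is PLS-complete. Their reductions use more activities than players, and the case of a constant number of activities was left open. We determine the complexity for every number of activities. With at most two activities, an exact pure equilibrium can be computed in polynomial time. With three activities, the mixed problem is already (PPAD$\cap$PLS)-complete and the pure problem is PLS-complete. The threshold is the same whether players have costs or budgets.

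\keywords{contest theory \and Nash equilibrium \and computational complexity.}
\end{abstract}

\section{Introduction}
In a contest, players spend resources in the hope of winning a prize~\cite{V15}. Often one investment counts towards many contests at once. A news outlet that improves its video production, for instance, becomes acceptable to every audience whose standard for video it now meets, and it shares each of these audiences with the other outlets that meet the standard.

Elkind, Ghosh and Goldberg~\cite{EGG22} capture such situations with players, \emph{activities} and contests. In their linear single-activity model, a player selects an activity and an output level, and either pays a linear cost or respects a budget. Each contest sets a threshold for each activity and divides a fixed prize equally among its winners. Their main theorem states that finding a mixed Nash equilibrium (MNE) is (PPAD$\cap$PLS)-complete. They also prove that finding a pure Nash equilibrium (PNE) is PLS-complete.

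In both reductions the number of activities grows with the number of players. In applications, however, activities tend to be few: there may be thousands of outlets and audiences, but only text, audio and video. Few activities also impose a rigid structure. Along one activity, a player with a larger output wins everything that a player with a smaller output wins, so with $k$ activities the strategies of all players lie on $k$ chains of sets. We ask for which $k$ this structure makes equilibria easy to find.

\subsection{Our Results}
We answer this question for every $k$.

\begin{theorem}\label{thm:main}
Consider linear single-activity games with $k$ activities, in either the cost model or the budget model.
\begin{enumerate}
\item If $k\le2$, an exact PNE, and hence an exact MNE, can be computed in polynomial time.
\item For every fixed $k\ge3$, finding an MNE is {\em (PPAD$\cap$PLS)}-complete and finding a PNE is {\em PLS}-complete.
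\end{enumerate}
\end{theorem}

Thus both completeness theorems of~\cite{EGG22} hold with three activities, and three is optimal unless the respective class is solvable in polynomial time. Elkind et al.\ left open the complexity for a constant number of activities, and for a constant number of contests in the cost model. Theorem~\ref{thm:main} settles the first case, and a short argument in Appendix~\ref{app:m} settles the second.

Section~\ref{sec:model} defines the model. Section~\ref{sec:two} presents the algorithm and Section~\ref{sec:three} the hardness results. Complete proofs are in the appendix.

\subsection{Related Work}
Equal-sharing contests were studied by May et al.~\cite{MCKL14} and Vojnovi\'c~\cite{V15}, and the closest work to ours is~\cite{EGG22}. Its reduction for MNE starts from the five-way identical-interest games of Babichenko and Rubinstein~\cite{BR21}, whose hardness rests on the work of Fearnley et al.~\cite{FGHS23}. Anagnostides, Panageas and Yan~\cite{APY26} recently proved (PPAD$\cap$PLS)-completeness for pairwise interactions with two actions per player, and for linear network congestion games. Encoding their coordination games as in~\cite{EGG22} still takes two private activities per player. We know of no earlier hardness result for any constant number of activities.

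We reduce from two problems at once and solve one of them. This ``either'' technique appears in~\cite{DP11,FGHS23,BC26,APY26}. One of our two problems is min-max optimization. It was proved PPAD-hard by Bernasconi and Castiglioni~\cite{BC26}, and for quadratic objectives by Bernasconi et al.~\cite{BCCH26} and, independently, Anagnostides et al.~\cite{APSY26}. We also adapt three known devices: geometrically weighted gadgets for the bits of a local search objective~\cite{SY91,SV08}, penalties that enforce the gates of a circuit while passing gradients back to its inputs~\cite{FGHS25}, and the simulation of a univariate function by polynomially many auxiliary variables~\cite{APSY26,BCCH26}.

Our algorithm optimizes the potential over aggregate quantities and then recovers individual strategies. This approach is familiar from symmetric network and totally unimodular congestion games~\cite{FPT04,DFM17}. Our games are asymmetric, and the aggregate problem is of the type solved by Ahuja, Hochbaum and Orlin~\cite{AHO03}.

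\section{Model and Equilibrium Problems}\label{sec:model}
There are $n$ players, $m$ contests and $k$ activities. An action of player $i$ consists of an activity $\ell$ and an output $b\ge0$.
\begin{itemize}
\item \textbf{Cost.} The player pays $c_{i,\ell}b$, where $c_{i,\ell}>0$.
\item \textbf{Budget.} The player pays nothing, but must satisfy $\beta_{i,\ell}b\le1$, where $\beta_{i,\ell}>0$. We call $1/\beta_{i,\ell}$ her budget for activity $\ell$.
\end{itemize}
Contest $j$ has weights $w_{j,\ell}\ge0$, and the action $(\ell,b)$ wins it if $b$ is at least the \emph{threshold} $1/w_{j,\ell}\in(0,\infty]$. If the contest has $n_j$ winners, each receives $V_j/n_j$, where $V_j\ge 0$ is its prize. A player's utility is her total prize minus her cost. All data are rational and given in binary.

The game has the exact potential~\cite{EGG22}
\[
\phi=\sum_j\Phi_j(n_j)-(\text{total cost}),\qquad \Phi_j(t)=\sum_{s=1}^{t}V_j/s,
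\]
so every maximizer of $\phi$ is a PNE. Each $\Phi_j$ is non-decreasing and concave.

As usual, \emph{finding an MNE} means the following: given $\epsilon>0$ in binary, find finitely supported mixed strategies from which no player can gain more than $\epsilon$ by deviating. It is enough to consider outputs equal to zero or to a threshold, and this restriction gives an explicit congestion game. Hence the PNE problem is in PLS and the MNE problem is in PPAD$\cap$PLS~\cite{FPT04,DP11,EGG22}.

\section{Two Activities: A Polynomial-Time Algorithm}\label{sec:two}
\begin{theorem}\label{thm:two}
With at most two activities, a maximizer of $\phi$ can be computed in polynomial time in both models.
\end{theorem}

Rank the players in each activity by decreasing budget or by increasing marginal cost, breaking ties arbitrarily. For $0\le a,b\le n$, let $A_a$ be the first $a$ players for activity $1$ and $B_b$ the first $b$ players for activity $2$. The two rankings may be unrelated. Even so, the possible ways of dividing the players have a simple description.

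\begin{lemma}\label{lem:hall}
Let $0=Y_0\le\dots\le Y_n$ and $0=Z_0\le\dots\le Z_n$ be integers. The players can be partitioned into $N_1,N_2$ with $|N_1\cap A_a|\ge Y_a$ and $|N_2\cap B_b|\ge Z_b$ for all $a,b$ if and only if
\begin{equation}\label{eq:hall}
Y_a+Z_b\le|A_a\cup B_b|\qquad\text{for all }0\le a,b\le n.
\end{equation}
Such a partition can be found in polynomial time.
\end{lemma}

Each constraint in \eqref{eq:hall} involves one count for activity $1$ plus one count for activity $2$. The same is true of the number of winners of a contest. Negating the counts for activity $2$ turns all these sums into differences, and concave functions of differences can be maximized efficiently.

\section{Three Activities: PPAD$\cap$PLS-Completeness}\label{sec:three}
\begin{theorem}\label{thm:three}
With three activities, in both models, finding an MNE is {\em (PPAD$\cap$PLS)}-hard and finding a PNE is {\em PLS}-hard.
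\end{theorem}

Activities that no contest values can be added freely, so Theorems~\ref{thm:two} and~\ref{thm:three} imply Theorem~\ref{thm:main}. We use the following two problems.

\begin{definition}[{\sc Local-Max-Cut}]
Given a graph with non-negative integer edge weights, find a cut whose weight cannot be increased by moving one vertex.
\end{definition}

\begin{definition}[{\sc Min-Max}]
Given a quadratic polynomial $f(y,x)$ with coefficients in $[-1,1]$ and a positive integer $1/\delta$ in unary, find $y,x\in[0,1]^D$ such that, for all $j$,
\begin{align*}
y_j>0&\Rightarrow\partial_{y_j}f\le\delta, & y_j<1&\Rightarrow\partial_{y_j}f\ge-\delta,\\
x_j>0&\Rightarrow\partial_{x_j}f\ge-\delta, & x_j<1&\Rightarrow\partial_{x_j}f\le\delta.
\end{align*}
\end{definition}

{\sc Local-Max-Cut} is PLS-hard~\cite{SY91}, and {\sc Min-Max} is PPAD-hard~\cite{BCCH26,APSY26}.\footnote{Stationarity is often stated as a variational inequality. Our conditions imply that form after dividing $\delta$ by $D$. A simplex constraint $\sum_j y_j=1$, as used in~\cite{APSY26}, can be replaced by charging its owner $K(\sum_jy_j-1)^2$ for a polynomially large $K$ and rescaling.} It is therefore (PPAD$\cap$PLS)-hard, given an instance of each, to solve one of them.

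With three activities we cannot let an arbitrary pair of players interact in isolation. Our contests will involve long runs of players, and this introduces errors that are only polynomially small. We therefore pass through a problem in which each variable tolerates an inverse-polynomial error \emph{relative to its own scale}, while different scales may be exponentially far apart.

From now on, $\poly$ denotes a quantity bounded by a fixed polynomial in the size of the source instances. Every object we construct has rational data and a polynomial-size description. Lipschitz constants refer to the maximum norm.

\begin{definition}[Graded Problem]\label{def:graded}
Each variable $z_i$ has a range $[l_i,h_i]$ with integer endpoints $l_i<h_i$ of magnitude $\poly$, a {\em scale} $\sigma_i>0$, and a {\em kink} $\kappa_i\in[0,\sigma_i]$. A $C^1$ function $F$ is {\em graded} if every $\partial_iF/\sigma_i$ is $\poly$-bounded and $\poly$-Lipschitz on this box. Given such an $F$ and a tolerance $\eta\in[1/\poly,1]$, a {\em solution} is a point of the box such that, for all $i$,
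\begin{equation}\label{eq:sol}
\begin{aligned}
z_i<h_i&\ \Rightarrow\ \partial_iF(z)+\kappa_i\sgn^+(z_i)\le\eta\sigma_i,\\
z_i>l_i&\ \Rightarrow\ \partial_iF(z)+\kappa_i\sgn^-(z_i)\ge-\eta\sigma_i.
\end{aligned}
\end{equation}
Here $\sgn^\pm$ is the sign function with $\sgn^\pm(0)=\pm1$. The problem is {\em smooth} if all kinks are zero.
\end{definition}

These are approximate first-order conditions for maximizing $F+\sum_i\kappa_i|z_i|$. Kinks are needed only for the result on PNE. We use two ways of presenting $F$.

\begin{definition}[Network Form]
An {\em activation} is a $C^1$ piecewise polynomial function on $\mathbb R$, with a constant number of pieces of constant degree, whose coefficients and breakpoints have magnitude $\poly$. A {\em network of depth $d$} has $d$ layers of $\poly$ many units. Each unit applies an activation to an affine function, with coefficients of magnitude $\poly$, of the inputs and of earlier layers. The output is the sum of the last layer.

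A graded problem is in {\em network form} if $F=\sum_\tau\omega_\tau G_\tau$, where the $G_\tau$ are networks of constant depth and $0<\omega_\tau\le\poly\cdot\sigma_i$ for each variable $z_i$ read by $G_\tau$.
\end{definition}

On a box of size $\poly$, a constant-depth network is $\poly$-bounded and has a $\poly$-bounded, $\poly$-Lipschitz gradient. So every sum of this kind is graded. Networks can multiply, since $4ab=(a+b)^2-(a-b)^2$.

\begin{definition}[Interval Form]
A graded problem is in {\em interval form} if its variables are linearly ordered and
\[
F(z)=\sum_vF_v(z_v)-\frac12\sum_IC_I\,z(I)^2,\qquad z(I)=\sum_{v\in I}z_v .
\]
Here $I$ ranges over a family of intervals of the order, $0<C_I\le\poly\cdot\sigma_v$ for all $v\in I$, and each $F_v$ is piecewise polynomial with $F_v'/\sigma_v$ $\poly$-bounded and $\poly$-Lipschitz.
\end{definition}

Theorem~\ref{thm:three} follows by composing the next three lemmas. All constructions and decodings in them take polynomial time.

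\begin{lemma}\label{lem:source}
{\em(a)} From an instance of {\sc Local-Max-Cut} and an instance of {\sc Min-Max}, one can construct a smooth graded problem in network form, every solution of which yields a solution of one of the two instances.

{\em(b)} From an instance of {\sc Local-Max-Cut}, one can construct a graded problem in network form, every solution of which yields a locally optimal cut.
\end{lemma}

\begin{lemma}\label{lem:interval}
Graded problems in network form reduce to graded problems in interval form. The reduction preserves smoothness.
\end{lemma}

\begin{lemma}\label{lem:game}
From a graded problem in interval form one can construct, in either model, a game with three activities and a number $\epsilon>0$ such that every PNE yields a solution. If the problem is smooth, then every $\epsilon$-approximate MNE yields a solution.
\end{lemma}

\paragraph{Proof Sketch for Theorem~\ref{thm:three}.}
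For Lemma~\ref{lem:source}, we build a sequence of modules with geometrically decreasing scales. A module is rewarded for storing a cut that beats those of the earlier modules in the leading bits. Its registers are weakly pulled towards an improvement of the best cut stored up to two modules further on. If every module that is offered a suitable cut stores some cut, then the best stored cut is locally optimal. The obstacle is that all registers of a module may be stuck halfway. We couple them through $f$, so that this event solves {\sc Min-Max}. In part (b), a kink rules the event out.

For Lemma~\ref{lem:interval}, penalties flatten the networks into univariate terms and products of two variables. We then replace each variable $z$ by a triple close to $(z,-2z,z)$. An interval can pass over complete triples without changing its sum, so it can couple two distant variables with either sign.

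For Lemma~\ref{lem:game}, player $i$ is made to produce output $i$. She chooses between activity $3$ and activity $1$ or $2$, according to the parity of $i$. Each variable is represented in unary by a block of consecutive players, and each squared interval sum by one contest. The alternation between activities $1$ and $2$ lets us force the players of a block to switch in a fixed order. This allows arbitrary univariate terms, including non-concave ones.

\section{Conclusion and Future Work}
Equilibria of linear single-activity games are easy to compute with two activities, and with three they are as hard as in general congestion games. Our hard instances use many different budgets or costs, and prizes of very different sizes. It would be interesting to know the complexity of the MNE problem when there are only a constant number of player types. Another question is where the threshold lies when a player may divide her effort among several activities.

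\appendix
\section{Omitted Proofs and Additional Results}
\subsection{From Section~\ref{sec:two}}

\begin{proof}[Lemma~\ref{lem:hall}]
Necessity holds because $N_1\cap A_a$ and $N_2\cap B_b$ are disjoint subsets of $A_a\cup B_b$.

For sufficiency, create $Y_a-Y_{a-1}$ slots of the first kind that accept the players in $A_a$, and $Z_b-Z_{b-1}$ slots of the second kind that accept the players in $B_b$, for all $a,b\ge1$. Take any set of slots, and let $a$ and $b$ be its largest indices of each kind ($0$ if there is none). The set has at most $Y_a+Z_b$ slots, and its neighborhood is $A_a\cup B_b$. By Hall's theorem, some matching fills all slots. Compute one, let $N_1$ be the players in slots of the first kind, and let $N_2$ be all other players.
\qed\end{proof}

\begin{proof}[Theorem~\ref{thm:two}]
We may assume $k=2$. We use the following result~\cite{AHO03}. A sum of concave functions, each of one variable or of the difference of two variables, can be maximized in polynomial time over integer vectors subject to bounds on the variables and on their differences. Call $(Y,Z)$ \emph{feasible} if it is as in Lemma~\ref{lem:hall} and satisfies \eqref{eq:hall}.

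\textbf{Budget.} The players who can afford to win contest $j$ through activity $1$ form a prefix $A_{a_j}$, and those who can do so through activity $2$ form a prefix $B_{b_j}$. Maximize $\sum_j\Phi_j(Y_{a_j}+Z_{b_j})$ over feasible $(Y,Z)$. In the variables $(Y,-Z)$, this problem has the required form.

Given any profile, let $N_\ell$ be the players who choose activity $\ell$. The counts $Y_a=|N_1\cap A_a|$ and $Z_b=|N_2\cap B_b|$ are feasible, and their objective value is at least $\phi$. Conversely, given feasible $(Y,Z)$, take the partition from Lemma~\ref{lem:hall} and let everyone use her full budget. Then $\phi$ is at least the objective value. So an optimal $(Y,Z)$ yields a maximizer of $\phi$.

\textbf{Cost.} Let $\tau_1<\dots<\tau_p$ be the finite thresholds for activity $1$, let $\gamma_1\le\dots\le\gamma_n$ be the marginal costs for it, and put $\tau_0=\gamma_0=0$. Rounding an output down to a threshold or to zero does not decrease $\phi$, so we consider only such outputs. Let $T_h$ be the set of players with output at least $\tau_h$ on activity $1$. The total cost paid on this activity is
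\begin{equation}\label{eq:cost}
\sum_{h=1}^p(\tau_h-\tau_{h-1})\sum_{i\in T_h}c_{i,1}
=\sum_{h=1}^p\sum_{a=0}^{n-1}(\tau_h-\tau_{h-1})(\gamma_{a+1}-\gamma_a)\,|T_h\setminus A_a|.
\end{equation}
Introduce integers $Y_n\ge y_1\ge\dots\ge y_p\ge0$. Let $C_1(y,Y)$ be the right-hand side of \eqref{eq:cost} with $|T_h\setminus A_a|$ replaced by $\max(0,y_h-Y_a)$. Define $z$ and $C_2(z,Z)$ in the same way for activity $2$. Let $y(j)$ and $z(j)$ be the variables for the two thresholds of contest $j$, with the constant $0$ for an infinite threshold. Subject to these constraints and the feasibility of $(Y,Z)$, maximize
\[
\sum_j\Phi_j\bigl(y(j)+z(j)\bigr)-C_1(y,Y)-C_2(z,Z).
\]
In the variables $(y,Y,-z,-Z)$, this problem has the required form.

Given a profile, define $Y,Z$ as before, let $y_h=|T_h|$, and define $z$ likewise. Since $|T_h\setminus A_a|\ge\max(0,y_h-Y_a)$, the objective value is at least $\phi$. Conversely, given a point satisfying the constraints, take $N_1,N_2$ from Lemma~\ref{lem:hall}. Choose outputs so that $T_h$ consists of the first $y_h$ members of $N_1$, and do the same for activity $2$. Contest $j$ then has $y(j)+z(j)$ winners, and
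\[
|T_h\setminus A_a|=\max(0,y_h-|N_1\cap A_a|)\le\max(0,y_h-Y_a).
\]
Hence $\phi$ is at least the objective value, and an optimal point again yields a maximizer of $\phi$.
\qed\end{proof}

\subsection{From Section~\ref{sec:three}}

\begin{proof}[Lemma~\ref{lem:source}]
\textbf{Records.} The \emph{record} of a cut is the $L$-bit string consisting of its weight in binary, padded to a fixed length, followed by its indicator vector. We compare strings as integers and write $[s]_h$ for the integer formed by the first $h$ bits of $s$. The zero string is a record. For a record $s$, let $S(s)$ be the largest among $s$ and the records obtained by moving one vertex. Then $S(s)\ge s$, and $S(s)=s$ implies that the cut is locally optimal. On other strings, define $S$ by first correcting the weight field.

Iterated addition and comparison have polynomial-time constructible threshold circuits of constant depth, polynomial size and polynomially bounded integer weights~\cite{CSV84}. Hence so do $S$, the test for being a record, and the maximum of polynomially many strings.

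Fix a non-decreasing activation $\chi$ that is $0$ on $(-\infty,1/4]$ and $1$ on $[3/4,\infty)$. To turn a threshold circuit into a network, pass each input through $\chi$, and replace each gate $\sum_ea_eb_e\ge\theta$ (with $\theta$ an integer) by $\chi(\sum_ea_eb_e-\theta+1)$. This \emph{extension} takes values in $[0,1]$. Its derivative with respect to an input lying outside $(1/4,3/4)$ is zero. If all inputs lie outside $(1/4,3/4)$, it equals the circuit evaluated on the rounded inputs.

\smallskip
\textbf{Construction.} There are $2L$ modules. Module $q$ has a vector $x_q\in[0,1]^D$ and $D$ \emph{registers}. Register $j$ consists of $r_{qj}\in[-2,3]$ and $s_{qj}\in[0,1]^L$, and its \emph{output} is
\[
o_{qj}=\chi(r_{qj}-2)\,s_{qj}.
\]
All variables of module $q$ have scale $\rho^q$, for a parameter $\rho$ fixed below.

For Boolean outputs, let $M_q$ be the largest output in modules $1,\dots,q$. Put $M_0=0$, and $M_q=M_{2L}$ for $q>2L$. With $h=\lceil q/2\rceil$, define a target string $t_q$ and two predicates:
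\begin{align*}
t_q&=S(M_{q+2}),\\
Q_q(s)&=1\iff s\text{ is a record and }[s]_h>[M_{q-1}]_h,\\
E_q(s)&=1\iff s=t_q.
\end{align*}
We use the same symbols for their extensions, whose inputs are $s$ and the outputs. Thus $Q_q$ reads the outputs of the modules before $q$, while $t_q$ and $E_q$ read those of the modules up to $q+2$. Put
\begin{align*}
P_q(s)&=\sum_\ell s_\ell(1-s_\ell)+1-Q_q(s),\\
T_q(r,s)&=\sum_\ell(2t_{q,\ell}-1)s_\ell+(r+2)E_q(s).
\end{align*}
Let $\lambda=\rho^3$, and let $U$ be the activation with $U(0)=0$ and
\[
U'(r)=\begin{cases}\lambda r/4,&r\le0,\\0,&0\le r\le1,\\ r-1,&r\ge1.\end{cases}
\]
The objective is
\[
F=\sum_q\rho^q\Bigl(\alpha f(r_q,x_q)+\sum_j\bigl(U(r_{qj})-24(r_{qj}+2)P_q(s_{qj})+\lambda T_q(r_{qj},s_{qj})\bigr)\Bigr).
\]

For a register variable in module $q$, divide the partial derivative of $F$ by $\rho^q$. Split the result into a \emph{direct} part, computed with all outputs held fixed, and an \emph{indirect} part, which passes through the register's output. The indirect part is zero if $r_{qj}\le2$. In general it comes from the $P$-terms of the modules after $q$ and the $T$-terms of the modules from $q-2$ on. Its magnitude is therefore at most $\Lambda(\rho+\lambda\rho^{-2})=2\Lambda\rho$, for some $1\le\Lambda\le\poly$ that does not depend on $\rho\le 1$ or $\alpha$. Enlarge $\Lambda$ so that it also bounds the partial derivatives of $f$, and their Lipschitz constants, on $[-2,3]^D\times[0,1]^D$. Set $\rho=1/(8\Lambda)$. Then every indirect part has magnitude at most $1/4$, and $\lambda\le1/512$.

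The remaining parameters depend on the part of the lemma.
\begin{itemize}
\item For (a), let $\alpha=\lambda\delta/(16\Lambda^2)$ and $\eta=\alpha\delta/2$, with no kinks.
\item For (b), let $D=1$, omit $f$ and the $x_q$, give $r_{q1}$ the kink $\lambda\rho^q/8$, and let $\eta=\lambda/16$.
\end{itemize}
The term of module $q$ reads only variables of scale at least $\rho^{q+2}$, so the problem is in network form. In both cases $\eta\le\lambda/16$.

\smallskip
\textbf{Analysis.} Fix a solution and consider a register $(r,s)=(r_{qj},s_{qj})$. The direct part for $r$, together with the normalized kink term, is
\begin{equation}\label{eq:dr}
U'(r)-24P_q(s)+\lambda E_q(s)+g^\pm .
\end{equation}
Here $g^\pm=\alpha\,\partial_{y_j}f(r_q,x_q)$ in (a), and $g^\pm=(\lambda/8)\sgn^\pm(r)$ in (b). In both cases $|g^\pm|\le\lambda/8$.

\emph{Step 1: strings are nearly Boolean.} Suppose $r>-2$. By \eqref{eq:sol}, \eqref{eq:dr} and $U'\le2$, we have $24P_q(s)\le3$. All summands of $P_q$ are non-negative, counting $1-Q_q$ as one summand. Hence $Q_q(s)\ge7/8$, and every $s_\ell$ lies outside $[1/4,3/4]$. Write $\bar s$ for the rounding of $s$.

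It follows that, whether $r>-2$ or $r=-2$, the direct part for $s_\ell$ is
\begin{equation}\label{eq:ds}
24(r+2)(2s_\ell-1)+\lambda(2t_{q,\ell}-1).
\end{equation}
If $r\ge-1$, the first term has magnitude at least $12$ and points towards $\bar s_\ell$. It exceeds the second term, the indirect part and $\eta$ combined. Therefore $r\ge-1$ implies $s=\bar s$.

\emph{Step 2: outputs are Boolean.} We claim that every register satisfies one of the following: either $r\le2$, so its output is $0$; or $r=3$, and its output is a Boolean string $s$ with $Q_q(s)=1$.

We use induction on $q$. Let $r>2$. Then $s$ is Boolean by Step~1, and the outputs read by $Q_q$ are Boolean by induction. Thus $Q_q(s)\ge7/8$ gives $Q_q(s)=1$ and $P_q(s)=0$. Now \eqref{eq:dr} plus the indirect part is at least $1-\lambda/8-1/4>\eta$, which forces $r=3$.

In particular, all $M_q$ and $t_q$ are records. Call a module \emph{full} if one of its registers has $r=3$, and \emph{empty} otherwise.

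\emph{Step 3: empty modules.} Suppose module $q$ is empty and $Q_q(t_q)=1$. We show that this is impossible in (b) and solves {\sc Min-Max} in (a). All indirect parts in this module vanish.

Take any register of the module. If $r=-2$, or if $r>-2$ and $\bar s=t_q$, then \eqref{eq:ds} points towards $t_{q,\ell}$ with magnitude at least $\lambda>\eta$. So $s=t_q$, which gives $P_q(s)=0$ and $E_q(s)=1$. Then \eqref{eq:dr} is at least $-\lambda/2+\lambda-\lambda/8>\eta$, contradicting $r<3$.

Hence $r>-2$ and $\bar s\ne t_q$, so $E_q(s)=0$. Now \eqref{eq:sol} and \eqref{eq:dr} give $U'(r)\ge-\eta-\lambda/8\ge-\lambda/4$, that is, $r\ge-1$. As in Step~2, it follows that $s$ is Boolean and $P_q(s)=0$. Since $-1\le r\le2$, both conditions in \eqref{eq:sol} apply:
\begin{equation}\label{eq:stuck}
U'(r)+g^+\le\eta,\qquad U'(r)+g^-\ge-\eta .
\end{equation}

In (b), the first inequality fails if $r\ge0$ and the second fails if $r<0$. This is the desired contradiction.

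In (a), let $y$ be the projection of $r_q$ onto $[0,1]^D$. By \eqref{eq:stuck},
\[
(\lambda/4)\,|r_{qj}-y_j|\le|U'(r_{qj})|\le\alpha\Lambda+\eta\le2\alpha\Lambda,
\]
so $|r_{qj}-y_j|\le\delta/(2\Lambda)$. If $y_j>0$, then $U'(r_{qj})\ge0$, and \eqref{eq:stuck} gives $\partial_{y_j}f(r_q,x_q)\le\eta/\alpha=\delta/2$. If $y_j<1$, then $U'(r_{qj})\le0$, and so $\partial_{y_j}f(r_q,x_q)\ge-\delta/2$. The vector $x_q$ occurs only in $f(r_q,x_q)$, so \eqref{eq:sol} gives the conditions on $x$ with error $\delta/2$. Replacing $r_q$ by $y$ changes each derivative by at most $\delta/2$. Thus $(y,x_q)$ solves {\sc Min-Max}.

\emph{Step 4: a locally optimal cut.} We may now assume that $Q_q(t_q)=0$ for every empty module $q$. Recall that $t_q$ is a record and $M_{q-1}\le M_q\le M_{q+2}\le t_q$. With $h=\lceil q/2\rceil$, we obtain
\begin{align}
q\text{ full}&\ \Rightarrow\ [M_q]_h>[M_{q-1}]_h,\label{eq:full}\\
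q\text{ empty}&\ \Rightarrow\ [M_q]_h=[M_{q+2}]_h=[t_q]_h.\label{eq:empty}
\end{align}
We show by induction on $h$ that module $2h$ is empty. Suppose it is full. Then $[M_{2h+1}]_h\ge[M_{2h}]_h>[M_{2h-1}]_h$, so module $2h-1$ is also full by \eqref{eq:empty}. Applying \eqref{eq:full} twice gives $[M_{2h}]_h\ge[M_{2h-2}]_h+2$. For $h=1$ this is impossible. For $h>1$ it implies $[M_{2h}]_{h-1}>[M_{2h-2}]_{h-1}$, contradicting \eqref{eq:empty} for the empty module $2h-2$.

So module $2L$ is empty, and \eqref{eq:empty} gives $M_{2L}=S(M_{2L})$. The cut with record $M_{2L}$ is locally optimal.
\qed\end{proof}

To prove Lemma~\ref{lem:interval}, we repeatedly replace an expression by a new variable. The next lemma justifies this step.

\begin{lemma}\label{lem:aux}
Let a graded problem have objective $F(z)=G(z,\varphi(z))$, where $\varphi=(\varphi_e)_e$. Introduce variables $u_e$ with scales $\sigma_e$ and no kinks, whose ranges are as in Definition~\ref{def:graded} and contain the values of $\varphi_e$ with a margin of $1$. Suppose that $G(z,u)$ is graded, that each $\varphi_e$ has a $\poly$-bounded and $\poly$-Lipschitz gradient, and that $\sigma_e\le\poly\cdot\sigma_i$ whenever $\varphi_e$ reads $z_i$. Then there are $K\le\poly$ and $\eta'\ge1/\poly$ such that
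\[
\widetilde F(z,u)=G(z,u)-\frac K2\sum_e\sigma_e\bigl(u_e-\varphi_e(z)\bigr)^2
\]
is graded, and $z$ solves the original problem whenever $(z,u)$ is a solution for $\widetilde F$ with tolerance $\eta'$ and the same kinks on $z$.
\end{lemma}

\begin{proof}
The hypotheses make $\widetilde F$ graded for any $K\le\poly$. Let $\Gamma\le\poly$ bound all $|\partial_eG|/\sigma_e$, and take $K>\Gamma+1$ and $\eta'\le1$. We have
\[
\partial_e\widetilde F=\partial_eG-K\sigma_e(u_e-\varphi_e(z)).
\]
At either endpoint of the range of $u_e$, this derivative points inwards with magnitude greater than $\sigma_e$. So at a solution $u_e$ is interior. Hence $|\partial_e\widetilde F|\le\eta'\sigma_e$ and $|u_e-\varphi_e(z)|\le(\Gamma+1)/K$.

The penalty terms cancel in the identity
\[
\partial_i\widetilde F+\sum_e\partial_i\varphi_e\,\partial_e\widetilde F
=\partial_iG(z,u)+\sum_e\partial_i\varphi_e\,\partial_eG(z,u).
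\]
At $u=\varphi(z)$, the right-hand side equals $\partial_iF(z)$. Only indices $e$ with $\sigma_e\le\poly\cdot\sigma_i$ contribute to the sums. Since $G$ is graded, at a solution we get
\[
|\partial_i\widetilde F(z,u)-\partial_iF(z)|\le\poly\cdot(\eta'+1/K)\,\sigma_i,
\]
where the polynomial does not depend on $K$ or $\eta'$. Choose $K$ and $\eta'\le\eta/2$ so that this bound is at most $\eta\sigma_i/2$.
\qed\end{proof}

\begin{proof}[Lemma~\ref{lem:interval}]
We apply Lemma~\ref{lem:aux} a constant number of times, so all bounds remain polynomial. No step adds a kink.

\textbf{Reducing the depth.} Suppose the largest depth is $d\ge2$. In each network $G_\tau$ of depth $d$, use Lemma~\ref{lem:aux} to replace every first-layer unit $g(a)$ by a variable $u$ of scale $\omega_\tau$. Here $g$ is an activation and $a=a(z)$ is affine. The remaining network has depth $d-1$, and the unit's penalty is
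\[
K\omega_\tau\bigl(-u^2/2-g(a)^2/2+u\,g(a)\bigr).
\]
The first two summands in the bracket are single units. Let $H$ be the antiderivative of $g$ with $H(0)=0$, and replace $u\,g(a)$ by
\[
\frac{H(a+\gamma u)-H(a)}{\gamma}=\int_0^u g(a+\gamma v)\,dv,
\]
which is a sum of two units. Its derivatives in $u$ and $a$ are $g(a+\gamma u)$ and $\int_0^ug'(a+\gamma v)\,dv$. They differ from those of $u\,g(a)$ by at most $\poly\cdot\gamma$. For a small enough $\gamma\ge1/\poly$, these replacements together change each partial derivative of the objective by at most $\eta'/2$ times the variable's scale. Halving the tolerance absorbs this error.

The new problem is in network form with depth at most $d-1$. We repeat until the depth is $1$.

\textbf{Isolating the activations.} For every remaining unit $g(a(z))$ of $G_\tau$, use Lemma~\ref{lem:aux} to replace $a(z)$ by a variable of scale $\omega_\tau$. The penalties are now quadratic polynomials. After renaming the variables, we have a graded objective
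\[
F(z)=\sum_iF_i(z_i)+\sum_{i<j}A_{ij}z_iz_j,\qquad\sigma_1\ge\sigma_2\ge\cdots,
\]
with piecewise polynomial $F_i$. Since $F$ is graded, $|A_{ij}|\le\poly\cdot\sigma_j$ for $i<j$, and each $F_i'/\sigma_i$ is $\poly$-bounded and $\poly$-Lipschitz.

\textbf{Creating intervals.} Introduce variables $a_i,b_i$ of scale $\sigma_i$, and use the order $z_1,a_1,b_1,z_2,a_2,b_2,\dots$. For $i<j$ with $A_{ij}\ne0$, let $I_{ij}$ be the interval that ends at $z_j$ and starts at $a_i$ if $A_{ij}>0$, or at $b_i$ if $A_{ij}<0$. Let $\Sigma_{ij}$ be the sum of its variables, and put
\[
G(z,a,b)=\sum_iF_i(z_i)+\frac12\sum_{i<j:\,A_{ij}\ne0}|A_{ij}|\bigl(z_i^2+z_j^2-\Sigma_{ij}^2\bigr).
\]
Every variable of $I_{ij}$ has scale at least $\sigma_j$. So $G$ is graded and in interval form.

When $a=-2z$ and $b=z$, complete triples sum to zero, and $\Sigma_{ij}=z_j-\sgn(A_{ij})z_i$. Hence $G(z,-2z,z)=F(z)$. Apply Lemma~\ref{lem:aux} to $G(z,a,-a/2)$, with $a_i$ standing for $-2z_i$. Apply it again to the result, with $b_i$ standing for $-a_i/2$. The final objective is
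\[
G(z,a,b)-\frac K2\sum_i\sigma_i(a_i+2z_i)^2-\frac{K'}2\sum_i\sigma_i(b_i+a_i/2)^2 .
\]
Up to univariate quadratic terms, the two penalties for $i$ equal $-K\sigma_i(z_i+a_i)^2$ and $-\frac14K'\sigma_i(a_i+b_i)^2$. Both are negative multiples of squared interval sums, so the objective is in interval form.
\qed\end{proof}

\begin{proof}[Lemma~\ref{lem:game}]
Let $\mu\le\poly$ be a large integer, fixed below. Each variable $z_v$ receives a block of $n_v=\mu(h_v-l_v)$ consecutive players, with the blocks in the order of the variables. These are players $1,\dots,n_0$. We append $n_0^2$ further players, so $n=n_0+n_0^2$.

Player $i$ has two \emph{designated} actions, both with output $i$. The action \emph{down} uses activity $3$. The action \emph{up} uses activity $1$ if $i$ is odd and activity $2$ if $i$ is even. We first assume that only designated actions are available and ignore costs. Both assumptions are removed at the end.

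Let $x_i$ be the probability that $i$ plays up, and let $\Delta_i$ be her expected utility from up minus that from down. A profile encodes the point
\[
z_v=l_v+\frac1\mu\sum_{i\text{ in block }v}x_i .
\]

\textbf{Contests.} We use three kinds of contests, on players among $1,\dots,n_0$.
\begin{itemize}
\item The \emph{interval contest} on players $p,\dots,q$ has thresholds $(p,p,q+1)$. Each of these players wins exactly when she plays up.
\item The \emph{reverse contest} on player $i$ has thresholds $(i+1,i+1,i)$. She wins exactly when she plays down.
\item The \emph{link contest} on players $i,i+1$ has threshold $i$ for the up activity of $i$, threshold $i+2$ for the up activity of $i+1$, and threshold $i+1$ for activity $3$. Player $i$ wins exactly when she plays up, and player $i+1$ exactly when she plays down.
\end{itemize}
In each case, all earlier players always lose and all later players always win. So a contest affects $\Delta_i$ only for the players named in it. With interval and reverse contests on a single player, we can therefore add any rational constant to any one $\Delta_i$ with $i\le n_0$.

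Let $d\ge n_0^2$ be the number of players who always win the contest under consideration. A link contest with prize $K(d+1)(d+2)$ adds
\[
K(d+1)+Kx_{i+1}\ \text{ to }\Delta_i,\qquad -K(d+2)+Kx_i\ \text{ to }\Delta_{i+1}.
\]

For each interval $I$ of the graded problem, create the interval contest on the union of its blocks, with prize $(d+1)^2C_I/\mu$. Fix a player $i$ in this union, and let $Y\le n_0$ be the random number of other players in it who play up. We have
\[
\frac{(d+1)^2}{d+1+Y}=d+1-Y+\frac{Y^2}{d+1+Y},
\]
and the last term lies in $[0,1]$. Also $\mathbb E[Y]=\mu\sum_{v\in I}(z_v-l_v)-x_i$. So the contest adds to $\Delta_i$ a known constant plus $-C_I(z(I)-\theta_I/\mu)$, where $\theta_I\in[0,2]$ depends on $i$ and on the profile.

Now fix a block $v$ and number its players $j=1,\dots,n_v$. Put $p_j=l_v+(j-\frac12)/\mu$, which is never zero, and
\[
\psi_j=F_v'(p_j)+\kappa_v\sgn(p_j)-\sum_{I\ni v}C_I\bigl(z(I)-\theta_I/\mu\bigr).
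\]
Compute $B$ such that $B\ge1+|\psi_j|$ for all $j$ and all profiles. Let $K_j=8^{n_v-j}B$ for $1\le j<n_v$, and $K_0=K_{n_v}=0$. Create a link contest with parameter $K_j$ on players $j,j+1$ of the block, for $1\le j<n_v$. Then adjust the constants so that
\begin{equation}\label{eq:delta}
\Delta_j=K_jx_{j+1}-K_{j-1}(1-x_{j-1})+\psi_j .
\end{equation}
By the definition of interval form, we can choose $\mu\le\poly$ such that, in every block,
\begin{equation}\label{eq:approx}
|p_j-z_v|\le3/\mu\ \Rightarrow\ \bigl|\psi_j-\partial_vF(z)-\kappa_v\sgn(p_j)\bigr|\le\eta\sigma_v/2 .
\end{equation}

\textbf{Analysis.} Let $\xi=\frac12\min(1,\eta\min_v\sigma_v)$. Consider a profile in which, for every player,
\begin{equation}\label{eq:ws}
x_i>0\Rightarrow\Delta_i\ge-\xi,\qquad x_i<1\Rightarrow\Delta_i\le\xi .
\end{equation}
We again work within block $v$. If $j\ge2$ and $x_j>0$, then \eqref{eq:delta} gives
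\[
K_{j-1}(1-x_{j-1})\le K_j+B\le K_{j-1}/4,
\]
so $x_{j-1}\ge3/4$. Let $J$ be the last index with $x_J>0$, or $J=0$ if there is none. Then $x_j\ge3/4$ for all $j<J$.

Next, $x_j=1$ for all $j\le J-2$. Indeed, by induction on $j$ the term $K_{j-1}(1-x_{j-1})$ vanishes, so $\Delta_j\ge\frac34K_j-B>\xi$. Thus $J-2\le\sum_jx_j\le J$. We draw two conclusions.
\begin{itemize}
\item If $z_v>l_v$, then $J\ge1$. The first term of \eqref{eq:delta} vanishes at $J$, so $\psi_J\ge\Delta_J\ge-\xi$.
\item If $z_v<h_v$, let $J'$ be the first index with $x_{J'}<1$. Then $|J'-J|\le1$. The second term of \eqref{eq:delta} vanishes at $J'$, so $\psi_{J'}\le\Delta_{J'}\le\xi$.
\end{itemize}
Both $p_J$ and $p_{J'}$ lie within $3/\mu$ of $z_v$. If $\kappa_v=0$, then \eqref{eq:approx} gives \eqref{eq:sol}.

If the profile is pure, then exactly the first $J$ players of the block play up, and $p_J<z_v<p_{J'}$ whenever these indices exist. Hence $\sgn(p_J)\le\sgn^-(z_v)$ and $\sgn(p_{J'})\ge\sgn^+(z_v)$. In this case \eqref{eq:approx} gives \eqref{eq:sol} for every $\kappa_v\ge0$.

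\smallskip
\textbf{Enforcing the designated actions.} Let $W_0$ be one plus the total prize created so far, and put $c_a=2W_0(4n)^{n-a}$. For $a=1,\dots,n$, add a contest with thresholds $(a,a,a)$ and prize $2nc_a$. Under designated actions the winners of these contests are fixed, so no $\Delta_i$ changes. Let $W$ be the total of all prizes.
\begin{itemize}
\item \textbf{Budget.} Player $i$ has budget $i$ for her two designated activities and budget $1/2$ for the remaining one.
\item \textbf{Cost.} Player $i$ has marginal cost $c_i$ for her two designated activities and $W+1$ for the remaining one. Up and down cost the same, so $\Delta_i$ is unchanged.
\end{itemize}
The game has polynomially many players and contests, and all numbers have polynomial bit length.

All thresholds are positive integers. Rounding outputs down to integers therefore changes no winners and raises no costs, and so it preserves PNE and $\epsilon$-approximate MNE. We claim that every non-designated action with an integer output is worse by at least $1$ than some designated action, whatever the other players do.
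\begin{itemize}
\item On a designated activity, raising the output from $b<i$ to $i$ gains prizes worth at least $2(i-b)c_i$ and costs at most $(i-b)c_i$. This includes $b=0$.
\item An output $b>i$ on a designated activity is possible only in the cost model. Lowering it to $i$ saves $(b-i)c_i$ and loses at most $(b-i)c_i/2+W_0-1$. The net gain is at least $1$, since $c_i\ge2W_0$.
\item A positive integer output on the remaining activity is infeasible in the budget model and worse than zero output in the cost model.
\end{itemize}
So, after rounding, a PNE uses only designated actions and satisfies \eqref{eq:ws}. It yields a solution.

For mixed equilibria we use the standard conversion to a well-supported equilibrium~\cite{DGP09}. Let $\zeta=\xi/(1+2nW)$ and $\epsilon=\zeta^2$. In a rounded $\epsilon$-approximate MNE, each player puts probability at most $\zeta$ on actions that are more than $\zeta$ worse than a best response. Move this probability to a designated best response, for all players simultaneously. The expected utility of any fixed action changes by at most $n\zeta W$. Afterwards every action in use is within $\zeta+2n\zeta W=\xi<1$ of a best response. So only designated actions are used, and \eqref{eq:ws} holds. If the problem is smooth, this profile yields a solution.
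\qed\end{proof}

\subsection{A Constant Number of Contests in the Cost Model}\label{app:m}
\begin{proposition}
In the linear single-activity cost model with a constant number $m$ of contests, a PNE can be computed in polynomial time.
\end{proposition}
\begin{proof}
Each player has at most $km+1$ relevant actions. For $i=1,\dots,n$ and each vector of winner counts in $\{0,\dots,n\}^m$, compute the least total cost at which the first $i$ players produce exactly these counts. The table for $i$ follows from the table for $i-1$ by trying each action of player $i$. The potential depends only on the counts and the total cost, so the last table yields a maximizer of $\phi$.
\qed\end{proof}

\end{document}
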